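\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rainbow}{\xrightarrow{\mathrm{rbw}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\euler}{\mathrm{e}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Large rainbow cliques in randomly perturbed dense graphs:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

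\begin{document}
\maketitle

\begin{abstract}
Let $G \rainbow H$ signify that no proper edge-colouring of the graph $G$ avoids a rainbow copy of $H$. Aigner-Horev, Danon, Hefetz, and Letzter proved that, for $r \geq 5$ and dense $n$-vertex graphs $G$, the threshold for $G \cup \Gnp \rainbow K_{2r}$ is $n^{-1/m_2(K_r)}$, and that above it every proper colouring has $\Omega\big(p^{2\binom r2}n^{2r}\big)$ rainbow copies of $K_{2r}$.

We give a short proof of this theorem. The $1$-statement, including supersaturation, is proved from scratch by first and second moment calculations. It needs no regularity lemma, K{\L}R-theorem, containers, transference principle, or exponential tail bound. The $0$-statement is deduced, as in the original paper, from the known lower bound for $\Gnp$ alone.
\end{abstract}

\section{Introduction}

Superimposing the binomial random graph $\Gnp$ on a given $n$-vertex graph $G$, called the \emph{seed}, produces the \emph{randomly perturbed graph} $G \cup \Gnp$. The model originates with Bohman, Frieze, and Martin~\cite{BFM03}, who showed that linearly many random edges typically make a seed of linear minimum degree Hamiltonian. Bohman, Frieze, Krivelevich, and Martin~\cite{BFKM04} went on to study, among other things, the appearance of fixed cliques.

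Ramsey theory entered the subject with the work of Krivelevich, Sudakov, and Tetali~\cite{KST06}, which was later extended by Das and Treglown~\cite{DT20}. As in the random Ramsey theorem of R\"odl and Ruci\'nski~\cite{RR95}, a central role is played by the \emph{maximum $2$-density}
\[
m_2(H) := \max\left\{\frac{e(J)-1}{v(J)-2} : J \subseteq H,\ v(J) \geq 3\right\}.
\]
For cliques, $m_2(K_r) = (r+1)/2$.

Our concern is with \emph{anti-Ramsey} properties. An edge-colouring is \emph{proper} if each colour class is a matching, and a subgraph is \emph{rainbow} if no colour is repeated on it. The notation $G \rainbow H$ means that $G$ contains a rainbow $H$ however it is properly edge-coloured. In random graphs this property was first studied by R\"odl and Tuza~\cite{RT92}, for cycles. Kohayakawa, Konstadinidis, and Mota~\cite{KKM14} used sparse regularity to show that $\Gnp \rainbow H$ holds asymptotically almost surely (a.a.s.) once $p \geq C_H n^{-1/m_2(H)}$. For cliques, Kam\v{c}ev and Schacht~\cite{KS23} handled a wider class of colourings; they bound the number of non-rainbow copies using the transference principle of Conlon and Gowers~\cite{CG16}.

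A matching lower bound for $K_r$ was found by Nenadov, Person, \v{S}kori\'c, and Steger~\cite{NPSS17} for $r \geq 19$, and by Kohayakawa, Mota, Parczyk, and Schnitzer~\cite{KMPS23} for all $r \geq 5$. See~\cite{BHHLM24,Kup25} for other graphs.

\begin{theorem}[\cite{KMPS23}]\label{thm:lower}
If $r \geq 5$ and $p = o\big(n^{-1/m_2(K_r)}\big)$, then a.a.s.\ $\Gnp$ has a proper edge-colouring with no rainbow $K_r$.
\end{theorem}

The corresponding problem for cliques in perturbed graphs was taken up by Aigner-Horev, Danon, Hefetz, and Letzter, who treated large cliques in~\cite{ADHL22} and small ones in~\cite{ADHLsmall}.

\subsection{Our results}\label{sec:results}

Let $\sG_{d,n}$ consist of the graphs on $[n]$ with at least $d\binom n2$ edges. As in~\cite{ADHL22}, calling $\widehat p = \widehat p(n)$ the \emph{threshold} for $\sG_{d,n} \cup \Gnp \rainbow H$ amounts to two assertions. The \emph{$1$-statement} is that, for $p = \omega(\widehat p)$ and every sequence of seeds $G_n \in \sG_{d,n}$, a.a.s.\ $G_n \cup \Gnp \rainbow H$. The \emph{$0$-statement} is that, for $p = o(\widehat p)$ and some such sequence, this a.a.s.\ fails.

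We first recall how the $0$-statement is obtained in~\cite{ADHL22}. Let $d \leq 1/2$, $r \geq 5$, and $p = o\big(n^{-1/m_2(K_r)}\big)$. Take the seed $G = K_{\lfloor n/2 \rfloor, \lceil n/2 \rceil} \in \sG_{d,n}$. Colour $\Gnp$ according to Theorem~\ref{thm:lower}, and give each remaining edge of $G$ a new colour of its own; this is a proper colouring. A clique on $2r-1$ or more vertices has $r$ vertices on one side of $G$. These span a $K_r$ in $\Gnp$, so the clique is not rainbow.

The substance of~\cite{ADHL22} is the matching $1$-statement, and our purpose is to give a short proof of it. Together with the preceding paragraph, this establishes the main theorem of that paper.

\begin{theorem}[{\cite[Theorem~1.2]{ADHL22}}]\label{thm:main}
For all fixed $0 < d \leq 1/2$ and $r \geq 5$, the property $\sG_{d,n} \cup \Gnp \rainbow K_{2r}$ has threshold $n^{-1/m_2(K_r)}$. Moreover, if $p = \omega\big(n^{-1/m_2(K_r)}\big)$ and $G \in \sG_{d,n}$, then a.a.s.\ all proper edge-colourings of $G \cup \Gnp$ have $\Omega\big(p^{2\binom r2}n^{2r}\big)$ rainbow copies of $K_{2r}$.
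\end{theorem}

A rainbow $K_{2r}$ contains a rainbow $K_{2r-1}$, which the construction above also avoids. Odd cliques are therefore covered too.

\begin{corollary}[{\cite[Corollary~1.3]{ADHL22}}]
For all fixed $0 < d \leq 1/2$ and $r \geq 5$, the property $\sG_{d,n} \cup \Gnp \rainbow K_{2r-1}$ has threshold $n^{-1/m_2(K_r)}$.
\end{corollary}

The original proof of the $1$-statement combines the regularity lemma, the main technical result of~\cite{KKM14}, the counting version of the K{\L}R-theorem~\cite{CGSS14}, Vu's upper tail bound~\cite{Vu01}, and Janson's inequality. Ours uses only the inequalities of Markov, Chebyshev, and Jensen, and Theorem~\ref{thm:lower} plays no part in it. It works for every $r \geq 4$ and gives the explicit constant $d^{r^2}/(2r)! - o(1)$ in the count; see Proposition~\ref{prop:one}.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Let $R \sim \Gnp$. Consider the copies of $K_{2r}$ formed by two copies of $K_r$ in $R$ that are completely joined in the seed. A second moment calculation shows that there are as many of these as expected. We prove that \emph{almost all} of them are rainbow under every proper colouring. It is then unnecessary to locate the rainbow cliques, which is why regularity can be dispensed with. The task reduces to two facts about $R$: almost all of its copies of $K_r$ are rainbow, and almost all of them avoid any given set of $O(n)$ edges. Both are contained in Proposition~\ref{prop:bad}.

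To see the idea behind the first fact, mark two equally coloured edges in each non-rainbow $K_r$. Sample two disjoint sets of edges from $R$, a very sparse set $S$ and a denser set $T$. Retain a clique if its marked edges fall in $S$ and its other edges fall in $T$. The two rates are chosen so that, writing $\nu$ for the order of magnitude of the number of cliques with two disjoint edges in $S$ and the rest in $T$,
\[
|S| \quad\text{is much smaller than}\quad \nu, \quad\text{which is much smaller than}\quad |T|.
\]
The second relation ensures that retained cliques rarely share an edge of $T$. For cliques sharing no such edge, a plain union bound shows that a set $M \subseteq S$ of at most $n$ edges, such as a colour class, contains the marked edges of at most $2|M|$ of them. Summing over the colours leaves at most $2|S|$ cliques, a small fraction of $\nu$. Hence the non-rainbow cliques formed a small fraction to begin with.

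The individual devices are classical. Sampling followed by deletion is a standard use of the probabilistic method~\cite{AS}, and splitting $\Gnp$ into a sparse part and a denser part is familiar from~\cite{RR95}. The union bound over disjoint configurations is that of Erd\H{o}s and Tetali~\cite{ET90}. The count in Section~\ref{sec:clash} is a variant of one used in~\cite[Section~4]{ADHL22} and traced there to~\cite{AJMP03}. What we add is the two-rate sampling argument, which replaces the machinery of~\cite{KKM14,KS23} for this problem, and the reduction of Theorem~\ref{thm:main} to it.

\section{Preliminaries}

For a graph $G$, let $\C(G)$ be the set of ordered pairs $(X,Y)$ of disjoint $r$-sets of vertices such that $xy \in E(G)$ for all $x \in X$ and $y \in Y$. All we need to know about the seed is the following standard consequence of the convexity argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}.

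\begin{lemma}\label{lem:seed}
If $G \in \sG_{d,n}$, then $|\C(G)| \geq \big(d^{r^2} - o(1)\big)\, n^{2r}/(r!)^2$.
\end{lemma}

\begin{proof}
For $x \in [n]^r$, let $N(x)$ be the common neighbourhood of the entries of $x$. Two applications of Jensen's inequality give
\[
\sum_x |N(x)| = \sum_{v \in [n]} \deg(v)^r \geq n\, d^r (n-1)^r
\qquad\text{and then}\qquad
\sum_x |N(x)|^r \geq \big(d^{r^2} - o(1)\big)\, n^{2r}.
\]
The last sum counts the pairs of $r$-tuples that are completely joined in $G$. Only $O(n^{2r-1})$ of these pairs repeat a vertex, and each member of $\C(G)$ accounts for $(r!)^2$ of the others.
\end{proof}

The following notation is in force from now on. The integer $r \geq 4$ is fixed, asymptotics refer to $n \to \infty$, and subscripts in $O(\cdot)$ list the parameters on which the implicit constant depends. Set
\[
m := \binom r2, \qquad q := n^{-1/m_2(K_r)} = n^{-2/(r+1)}, \qquad \mu := n^r p^m.
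\]
Comparing exponents shows that
\begin{equation}\label{eq:balanced}
n^j q^{\binom j2} = n^2 q \cdot n^{(j-2)(r-j)/(r+1)} \qquad \text{for } 2 \leq j \leq r.
\end{equation}
In particular, $n^r q^m = n^2 q = \omega(n)$.

\section{Properties of $\Gnp$}

Two facts about $R \sim \Gnp$ are needed. The first is routine, and the second is the heart of the proof.

\subsection{A concentration result}

\begin{lemma}\label{lem:pairs}
Let $p \geq q$, and let $\C$ be a family of ordered pairs of disjoint $r$-subsets of $[n]$. Let $W$ count the pairs $(X,Y) \in \C$ for which $R[X]$ and $R[Y]$ are both complete. Then a.a.s.\ $W \geq |\C|\,p^{2m} - o(\mu^2)$.
\end{lemma}

\begin{proof}
Each pair in $\C$ requires the presence of a certain $(r-1)$-regular graph with $2r$ vertices and $2m$ edges, so $\Ex W = |\C|\,p^{2m}$. Two such graphs with exactly $j$ common vertices have at most $j(r-1)/2$ common edges, and for $j \leq 1$ they appear independently. Since $np^{(r-1)/2} \geq n^{2/(r+1)} \to \infty$,
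\[
\Var W \leq \sum_{j=2}^{2r} O_r\big(n^{4r-j} p^{4m - j(r-1)/2}\big)
= O_r(\mu^4) \sum_{j=2}^{2r} \big(np^{(r-1)/2}\big)^{-j} = o(\mu^4).
\]
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Almost all cliques in $\Gnp$ are rainbow}

\begin{definition}
Given an edge-colouring $\psi$ and a set $F$ of pairs of vertices, call a copy of $K_r$ \emph{$(\psi,F)$-bad} if it is not rainbow under $\psi$ or has an edge in $F$. For a graph $R$ on $[n]$, let $b(R)$ be the maximum number of $(\psi,F)$-bad copies of $K_r$ in $R$, taken over all proper edge-colourings $\psi$ of $R$ and all $F$ with $|F| \leq r^3 n$.
\end{definition}

\begin{proposition}\label{prop:bad}
If $p = \omega(q)$ and $R \sim \Gnp$, then $\Ex b(R) = o(\mu)$.
\end{proposition}

\begin{proof}
Fix a constant $L \geq 1$. It suffices to show that $\Ex b(R)/\mu \leq O_r(1/L) + o(1)$. Set
\[
s := L^{3-m} q, \qquad t := Lq, \qquad \nu := n^r s^2 t^{m-2} = L^{4-m} n^2 q.
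\]
As $m \geq 6$, we have $s \leq t$ and
\begin{equation}\label{eq:scales}
n^2 s = \nu/L, \qquad n^2 t \geq L\nu, \qquad n = o(\nu).
\end{equation}
For large $n$ we also have $s + t \leq p$. Given $R$, place each of its edges, independently, in $S$ with probability $s/p$, in $T$ with probability $t/p$, and in neither set otherwise. Unconditionally, then, the edges of $K_n$ behave independently, each lying in $S$ with probability $s$, in $T$ with probability $t$, and never in both.

A \emph{frame} is a copy of $K_r$ in $K_n$ in which two vertex-disjoint edges are \emph{marked}. It is \emph{active} if its marked edges lie in $S$ and its $m-2$ unmarked edges lie in $T$. We count two kinds of obstruction, neither of which refers to a colouring.
\begin{itemize}
\item Let $P$ be the number of pairs of distinct active frames that share an unmarked edge.
\item Let $Q$ be the number of pairs $(M,\A)$, where $M \subseteq S$ satisfies $1 \leq |M| \leq n$, and $\A$ is a set of $2|M|$ active frames whose marked edges all lie in $M$ and no two of which share an unmarked edge.
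\end{itemize}

\begin{claim}\label{clm:P}
$\Ex P \leq O_r(\nu/L) + o(\nu)$.
\end{claim}

\begin{proof}
Classify the pairs by the number $j \geq 2$ of common vertices; there are $O_r(n^{2r-j})$ pairs of frames for each $j$. If $j = 2$, then the shared unmarked edge is the only common edge. By~\eqref{eq:scales}, these pairs contribute
\[
O_r\big(n^{2r-2} s^4 t^{2m-5}\big) = O_r\big(\nu^2/(n^2 t)\big) = O_r(\nu/L).
\]
If $2 < j < r$, then each of the $2m - \binom j2$ edges of the union must lie in a prescribed one of $S$ and $T$, which has probability at most $t$. By~\eqref{eq:balanced}, these pairs contribute
\[
O_r\Big(n^{2r-j} t^{2m - \binom j2}\Big) = O_{r,L}\bigg(\frac{(n^2 q)^2}{n^j q^{\binom j2}}\bigg) = o(n^2 q) = o(\nu).
\]
Finally, distinct frames on the same $r$ vertices cannot both be active, because $S \cap T = \emptyset$.
\end{proof}

\begin{claim}\label{clm:Q}
$\Ex Q = o(1)$.
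\end{claim}

\begin{proof}
Let $M$ be a set of $k$ edges of $K_n$. The marked edges of a frame span four vertices, so at most $k^2 n^{r-4}$ frames have both marked edges in $M$. Choose $2k$ of them, no two sharing an unmarked edge. The probability that $M \subseteq S$ and all these frames are active is $s^k t^{2k(m-2)}$, unless one of the unmarked edges lies in $M$, in which case it is $0$. Note that $n^{r-4} t^{m-2} = \nu/(n^2 s)^2 = L^2/\nu$. Using the bound $\binom ak \leq (\euler a/k)^k$ and~\eqref{eq:scales}, we obtain
\[
\Ex Q \leq \sum_{k=1}^{n} \binom{n^2}{k} s^k \binom{k^2 n^{r-4}}{2k} t^{2k(m-2)}
\leq \sum_{k=1}^{n} \bigg( \frac{\euler \nu}{Lk} \Big(\frac{\euler k L^2}{2\nu}\Big)^{2} \bigg)^{k}
\leq \sum_{k \geq 1} \Big(\frac{6 L^3 n}{\nu}\Big)^{k} = o(1). \qedhere
\]
\end{proof}

We now bring in the colouring. Looking only at $R$, before $S$ and $T$ are drawn, select $\psi$ and $F$ attaining $b(R)$, and turn each $(\psi,F)$-bad copy of $K_r$ into one frame as follows. If the copy is not rainbow, mark two edges of the same colour; they are vertex-disjoint since $\psi$ is proper. Otherwise, mark two vertex-disjoint edges so that some edge of $F$ in the copy stays unmarked; this is possible since $r \geq 4$. Let $Z$ be the number of these $b(R)$ frames that become active. Given $R$, each does so with probability $(s/p)^2 (t/p)^{m-2} = \nu/\mu$, whence
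\begin{equation}\label{eq:EZ}
\Ex Z = \frac{\nu}{\mu}\, \Ex b(R).
\end{equation}

To bound $Z$, discard one frame from each pair counted by $P$, and one frame of $\A$ for each $(M,\A)$ counted by $Q$. At least $Z - P - Q$ of our $Z$ frames survive. No two survivors share an unmarked edge, so at most $|F|$ of them have an unmarked edge in $F$. Each of the other survivors has both marked edges in
\[
M_c := \{f \in S : \psi(f) = c\}
\]
for some colour $c$. The set $M_c$ is a matching, so $|M_c| \leq n$. If it is non-empty, then it contains the marked edges of fewer than $2|M_c|$ survivors, as otherwise $2|M_c|$ of them would form a family $\A$ from which we have discarded a frame. The sets $M_c$ partition $S$, and therefore
\[
Z \leq P + Q + r^3 n + 2|S|.
\]
Since $2\Ex|S| \leq n^2 s$, Claims~\ref{clm:P} and~\ref{clm:Q} and~\eqref{eq:scales} give $\Ex Z \leq O_r(\nu/L) + o(\nu)$. By~\eqref{eq:EZ}, this is the required bound.
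\end{proof}

\section{Colour clashes between two cliques}\label{sec:clash}

The next observation is deterministic. It shows that a repeated colour in a copy of $K_{2r}$ makes one of its two halves bad.

\begin{observation}\label{obs:clash}
Let $\psi$ be a proper edge-colouring of a graph on $[n]$. To each $r$-set $X \subseteq [n]$ one can assign a set $F_X$ of at most $r^3 n$ pairs of vertices so that the following holds. Whenever $X$ and $Y$ are disjoint $r$-sets whose union spans a non-rainbow clique, the clique on $Y$ is $(\psi,F_X)$-bad or the clique on $X$ is $(\psi,F_Y)$-bad.
\end{observation}

\begin{proof}
For $y \notin X$ and $z \notin X \cup \{y\}$, put $yz$ in $F_X$ if some edge from $z$ to $X \cup \{y\}$ has a colour that also appears inside $X \cup \{y\}$. Given $y$, there are at most $\binom{r+1}{2}$ such colours, and each appears at most once at each of the $r+1$ vertices of $X \cup \{y\}$. Hence $|F_X| \leq (r+1)\binom{r+1}{2} n \leq r^3 n$.

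Suppose that two edges inside $X \cup Y$ have the same colour. They have four distinct endpoints. Interchanging $X$ and $Y$ if necessary, we may assume that $Y$ contains one, two, or all four of them. If it contains all four, then the clique on $Y$ is not rainbow. Otherwise, let $z \in Y$ be one of the endpoints, and choose $y \in Y \setminus \{z\}$ so that the other three lie in $X \cup \{y\}$. Then $yz \in F_X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: $1$-statement}

The $0$-statement was derived in Section~\ref{sec:results}, so Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}\label{prop:one}
Fix $d > 0$ and $r \geq 4$. Let $G \in \sG_{d,n}$ and $p = \omega\big(n^{-1/m_2(K_r)}\big)$. Then a.a.s.\ every proper edge-colouring of $G \cup \Gnp$ has at least
\[
\bigg(\frac{d^{r^2}}{(2r)!} - o(1)\bigg)\, p^{2\binom r2} n^{2r}
\]
rainbow copies of $K_{2r}$.
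\end{proposition}

\begin{proof}
Let $R \sim \Gnp$, and call $(X,Y) \in \C(G)$ a \emph{candidate} if $R[X]$ and $R[Y]$ are both complete. Every candidate spans a $K_{2r}$ in $G \cup R$. By Lemmas~\ref{lem:seed} and~\ref{lem:pairs}, a.a.s.\ the number of candidates is at least $\big(d^{r^2}/(r!)^2 - o(1)\big)\mu^2$.

Let $\kappa$ be the number of copies of $K_r$ in $R$, so that $\Ex \kappa \leq \mu$. By Proposition~\ref{prop:bad}, there is a positive $\eps = \eps(n) \to 0$ with $\Ex b(R) \leq \eps^3 \mu$. Markov's inequality shows that, with probability at least $1 - 2\eps$,
\[
\kappa \leq \mu/\eps \qquad\text{and}\qquad b(R) \leq \eps^2 \mu.
\]

Fix $R$ satisfying these three bounds, and let $\psi$ be any proper edge-colouring of $G \cup R$. Its restriction to $R$ is proper. Hence, for each of the $\kappa$ sets $X$ spanning a $K_r$ in $R$, at most $b(R)$ copies of $K_r$ in $R$ are $(\psi,F_X)$-bad. By Observation~\ref{obs:clash}, the number of candidates spanning a non-rainbow $K_{2r}$ is thus at most
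\[
2\kappa\, b(R) \leq 2\eps\mu^2 = o(\mu^2).
\]
All other candidates span rainbow copies of $K_{2r}$, and each copy arises from at most $\binom{2r}{r}$ candidates. As $(r!)^2\binom{2r}{r} = (2r)!$ and $\mu^2 = p^{2\binom r2} n^{2r}$, the proposition follows.
\end{proof}

\end{document}
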